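# Critical disorder of the 1D Mott insulator and the breakdown of the half-gap rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** The destruction of the Mott gap by a random potential distributed on $[-W,W]$ is studied for the half-filled Hubbard chain at large $U/t$, using a world-line expansion and a canonical transformation with controlled errors. It is shown that the gap closes at $2W_c=U-4t+O(t^2/U)$. The usual rare-region argument identifies $2W_c$ with the Lieb-Wu gap $\Delta_0$. This identification is found to be false: $2W_c\le\Delta_0-(\pi^2/8-o(1))\,t^3/U^2$. The reason is that backward scattering can trap a spinon, which a doped carrier removes with a gain in energy.

PACS numbers: 71.27.+a, 71.30.+h

---

How much disorder a Mott insulator can tolerate is a basic question about correlated electrons. It is difficult even in one dimension (1D), because the charge gap coexists with gapless spin excitations.

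Fujimoto and Kawakami [1] approached it by bosonization and a weak-coupling renormalization group. They concluded that strong forward scattering closes the gap, and that backward scattering localizes the resulting state. Further field-theoretic [2] and numerical [3] work also found a transition, but did not determine its location analytically.

For bounded disorder the standard prediction comes from the theory of dirty bosons [4,5]. Arbitrarily long regions with $v_i\simeq\pm W$ mimic a shift of the chemical potential, so that $2W_c$ cannot exceed the clean gap. Equality, which we call the half-gap rule, is commonly presumed [5]. On the rigorous side, Grover [6] recently bounded the gap of the clean Hubbard model from below, by a winding argument related to that of Ref. [7].

Here we bound $W_c$ from both sides. The lower bound combines Grover's inequality with the fact that world lines in 1D cannot cross, and shows that the half-gap rule is correct up to $O(t^2/U)$. The upper bound improves on the rare-region bound and shows that the rule is not exact.

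We consider the open chain of $L$ sites,

$$H=-t\sum_{i,\sigma}(c^\dagger_{i\sigma}c_{i+1\sigma}+{\rm h.c.})+U\sum_i n_{i\uparrow}n_{i\downarrow}+\sum_i v_in_i ,\tag{1}$$

where the $v_i$ are independent and identically distributed with support $[-W,W]$. The Mott plateau is the largest open interval of chemical potentials $\mu$ on which the ground-state density equals one for $L\to\infty$. Its width is the gap $\Delta(W)$, and $W_c=\sup\{W:\Delta(W)>0\}$. We set $t=1$, take $U$ large, and write $C$ for constants independent of $U$, $W$ and $L$. The clean gap is [8]

$$\Delta_0=U-4+8\int_0^\infty\frac{J_1(\omega)\,d\omega}{\omega(1+e^{\omega U/2})}=U-4+\frac{8\ln2}{U}+O(U^{-3}).\tag{2}$$

We shall show that

$$\Delta(W)\ge U-2W-4-C/U\qquad\text{for all }W,\tag{3}$$

$$\Delta(W)\le\max\Bigl\{0,\ \Delta_0-2W-\frac{\pi^2/8-o(1)}{U^2}\Bigr\}\qquad\text{for }2W\ge U-U^{3/7}.\tag{4}$$

With $t$ restored, these give

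$$U-4t-C\frac{t^2}{U}\ \le\ 2W_c\ \le\ \Delta_0-\Bigl(\frac{\pi^2}{8}-o(1)\Bigr)\frac{t^3}{U^2}.\tag{5}$$

The derivation of (4) uses two published results on the Heisenberg chain, stated below. One of them, Eq. (9), comes from the Bethe ansatz and conformal field theory, and we take it as an input.

We begin with (3), which holds for every potential with $|v_i|\le W$. Put $\mu=U/2+\nu$. Measured from single occupancy, a doublon on site $i$ costs $\epsilon_i^+=U/2+v_i-\nu$, and a hole costs $\epsilon_i^-=U/2-v_i+\nu$. In the imaginary-time expansion, doublons followed forward and holes followed backward form closed self-avoiding curves. The charge $N-L$ is the sum of their winding numbers, which are $0$ or $\pm1$. A curve consists of vertical segments joined by hops, and we call a hop that reverses its time direction a turn. Grover's inequality [6] reads

$$\langle|N-L|\rangle_\beta\le\int_{\rm winding}{\cal D}\gamma\;(\sqrt2)^{\#{\rm turns}}\,e^{-\int_\gamma\epsilon},\tag{6}$$

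where ${\cal D}\gamma$ sums over site sequences and integrates over hopping times.

The potential does not affect the derivation of (6). For fixed $\gamma$, the remaining sites evolve with the sites on $\gamma$ deleted. Hölder's inequality bounds the trace by powers of the corresponding partition functions. By Peierls' inequality none of these exceeds the full one, since a singly occupied site has zero energy. Finally, the projected hops have norm $1$, or $\sqrt2$ at a turn.

If self-intersections are admitted in (6), as in Ref. [6], the sum over walks in an alternating potential converges only for $\min\epsilon>2\sqrt2$. We now lower this threshold to $2+O(1/U)$.

Suppose that all $\epsilon_i^\pm\ge2+2\eta$, with $\eta=C_0/U$. A winding curve has vertical length at least $\beta$, so we may extract a factor $e^{-\eta\beta}$ and reduce every $\epsilon$ by $\eta$. Marking one hop and deleting the segment before it gives an open self-avoiding path in unwrapped time, with no closure condition on its durations. The right side of (6) is therefore at most $CL(1+\beta)e^{-\eta\beta}(1+G)$, where $G$ bounds the total weight of such paths from any starting point. If $G<\infty$, every ground state is half filled, and (3) follows.

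Color the sites by the sign of $v_i-\nu$, and divide the chain into maximal intervals of one color. On each site one of the two defects has $\epsilon\ge U/3$. We call its segments expensive and the others cheap. An expensive segment, together with its adjacent hops, contributes at most $C/U$. It thus suffices to show that the stretches of cheap segments from a given point have total weight at most $C/\eta$. For large $C_0$, $G$ is then bounded by a convergent geometric series.

A cheap stretch is a sequence of runs, alternately of a doublon and of a hole. Each run is confined to one interval, and successive runs are joined by a turn at an interval boundary. Since $\epsilon\ge2+\eta$, the weight of a run is bounded by the law of a random walk that jumps to each neighbor at unit rate and stops on leaving the interval, times $\sqrt2$ for the closing turn. The first run thus contributes at most $\sqrt2$. The last, unfinished run contributes at most $\int_0^\infty e^{-\eta s}ds=1/\eta$.

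Every inner run starts at one end of its interval, of length $k$ say. It either crosses the interval (type $\mathsf X$, probability $1/(k+1)$) or leaves by the bond through which it entered (type $\mathsf R$, probability $k/(k+1)$). Let $s_j$ be the duration of run $j$, and suppose that run $j$ is of type $\mathsf R$ with $s_{j-1}>s_j$. Runs $j-1$ and $j+1$ lie in the same interval and have the same time direction. Run $j+1$ starts on the boundary site at a time when run $j-1$ is under way and has yet to end on that site. Since they cannot cross, run $j+1$ stays between run $j-1$ and the boundary. Hence $s_{j+1}<s_j$, and run $j+1$ is of type $\mathsf R$ unless it is the last one.

By iteration, all later inner runs are of type $\mathsf R$, with decreasing durations. The same statement holds with the order of the runs reversed. In particular, an $\mathsf R$ that has an $\mathsf X$ somewhere on each side is longer than both its neighbors, so these neighbors are of type $\mathsf X$. The inner runs therefore consist of three parts, each possibly empty:

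1. a string of $\mathsf R$'s with increasing durations;
2. a sequence of blocks $\mathsf X$ and $\mathsf{XR}$, in which each $\mathsf R$ is longer than the preceding $\mathsf X$;
3. a string of $\mathsf R$'s with decreasing durations.

A monotone string of $p$ runs alternates between two fixed intervals. Its weight is at most $2^{p/2}/(\lfloor p/2\rfloor!\,\lceil p/2\rceil!)$, which is summable.

For a block, let $k$ be the length of the interval crossed and $k'$ that of the next one. The crossing time is at least the first waiting time of the walk, which is exponential with rate 2. An admissible $\mathsf R$, of duration $s$, therefore has probability

$$r\le{\rm E}\bigl[1_{\mathsf R}(1-e^{-2s})\bigr]\le\frac{k'}{k'+1}-\frac14 ,$$

where $1/4$ is the contribution to ${\rm E}[1_{\mathsf R}e^{-2s}]$ from leaving at the first jump. After $\mathsf X$ the path enters the interval of length $k'$, and after $\mathsf{XR}$ it re-enters the one of length $k$. With the test function $u(k)=2/(k+1)\le1$ we obtain

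$$\frac{\sqrt2}{k+1}\bigl[u(k')+\sqrt2\,r\,u(k)\bigr]\le\Bigl[\frac34+\frac{\sqrt2-1}{k'+1}\Bigr]u(k)<0.96\,u(k).\tag{7}$$

A single block has total weight at most $2u(k)$, so the sum over any number of blocks is at most $1+2/0.04$. This gives the required bound $C/\eta$ and proves (3).

Let us now turn to (4). Consider a uniform region of odd length $n$ between two walls that cut the spin chain. Its spinon costs an energy of order $t^2/(Un)$. A hole shortens the spin chain by one site [9] and removes this spinon, while its own confinement costs only $\pi^2t/n^2$. For suitable $n$ the gain exceeds the cost. Spin contributions to addition energies are familiar in 1D quantum dots [10]. Our task is to build the walls from the allowed potentials and to control the energies to $o(U^{-2})$.

We first need a precise form of the rare-region argument [4,5]. Let $E_v(N)$ be the lowest energy of $N$ electrons on $\ell$ sites in the potential $v$. If $\mu$ lies in the plateau, then for every $v\in[-W,W]^\ell$ and every $N$,

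$$E_v(\ell)-\mu\ell\le E_v(N)-\mu N+o(\ell).\tag{8}$$

To see this, let $\Omega(v,\mu)=\min_N[E_v(N)-\mu N]$, which is jointly concave, and let $N(v)$ be a minimizer at $\mu$. Choose $\zeta>0$ so that $\mu\pm\zeta$ lie in the plateau, and put

$$g(v)=2\Omega(v,\mu)-\Omega(v,\mu+\zeta)-\Omega(v,\mu-\zeta)\ge0 .$$

Cutting a bond changes $g$ by at most 8. If $g(v)>16$ for some $\ell$ and $v$, blocks close to $v$ occur with positive density in the random chain. Cutting them out shows that its $g$ is extensive, which is impossible on a plateau. Hence $g\le16$ always, and $\Omega(v,\mu\pm\zeta)$ lies at most 16 below $\Omega(v,\mu)\mp\zeta N(v)$.

Now join any two potentials by equally spaced points $v^0,\dots,v^m$, with $m$ even, and write $\Omega_k=\Omega(v^k,\mu)$. Joint concavity gives

$$2\Omega_k-\Omega_{k+1}-\Omega_{k-1}\ge\zeta\,|N(v^{k+1})-N(v^{k-1})|-32 .$$

The left sides are nonnegative, and their sum over all $k$ is at most $8W\ell/m$. Summing over odd $k$ with $m\sim\sqrt\ell$, we find $N(v^m)-N(v^0)=O(\sqrt\ell)$. A typical potential has $N=\ell+o(\ell)$, and therefore so does every potential. Since $E_v(N+1)-E_v(N)$ is bounded near half filling, (8) follows.

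Next we collect two facts about the open Heisenberg chain $h_n=-\sum_{j=1}^{n-1}P_j$, where $P_j=\frac14-{\bf S}_j\cdot{\bf S}_{j+1}$ is the singlet projector. The first is its ground-state energy [11],

$$e_n=-n\ln2+{\rm const}+\frac{\pi^2}{2n}\Bigl(S^2-\frac1{24}\Bigr)+o(1/n),\tag{9}$$

with $S=0$ for even $n$ and $S=1/2$ for odd $n$. The second is that there is a constant $c_2$ such that, for any sequence of states,

$$\langle h_n\rangle=e_n+o(n)\quad\Longrightarrow\quad\sum_j\langle{\bf S}_j\cdot{\bf S}_{j+2}\rangle=c_2n+o(n).\tag{10}$$

We deduce (10) from the loop representation [12]. There, bridges are placed on the bonds at rate $1/2$ with weight $2^{\#{\rm loops}}$, and each loop carries an independent sign that fixes $(-1)^jS_j^z$ along it. The bridges form the self-dual quantum random-cluster model with $q=4$. By Theorem 1.5 of Ref. [13], its free and wired infinite-volume measures coincide and have no infinite cluster.

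By self-duality all loops are then finite, and by monotonicity local averages converge uniformly in the boundary condition. Given $\zeta>0$, we can thus choose a space-time square of side $\Lambda$ so large that two things hold, whatever the bridges outside it. The expected fraction of points $(j,\tau)$ for which the loop through $(j,\tau)$ or $(j+2,\tau)$ leaves the square is below $\zeta$. The remaining points contribute to the average of $S^z_jS^z_{j+2}$ an amount whose mean is within $\zeta$ of a constant, which we call $c_2/3$.

Let $Y=\sum_jS_j^zS_{j+2}^z$. The ratio ${\rm Tr}\,e^{-\beta(h_n-\lambda Y)}/{\rm Tr}\,e^{-\beta h_n}$ is the loop average of $\exp(\lambda\int Y\,d\tau)$. Tile space-time by such squares. The contribution of one square to the exponent is bounded above by a variable $y$ that depends only on the bridges in it and on the signs of the loops contained in it. This variable obeys $|y|\le|\lambda|\Lambda^2$ and has conditional mean at most $\Lambda^2(\lambda c_2/3+2\zeta|\lambda|)$. For $|\lambda|\Lambda^2=\zeta$, the inequality $e^y\le1+y+y^2$, successive conditioning and the limit $\beta\to\infty$ give

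$$h_n-\lambda Y\ge e_n-n(\lambda c_2/3+3\zeta|\lambda|)-O(1).$$

Taking both signs of $\lambda$, then $n\to\infty$ and $\zeta\to0$, and using rotation invariance, we obtain (10).

We now choose the potential in (8). It has $M$ periods, each consisting of a box of $n$ sites and a wall of four sites $b,a,a',b'$. We take $v=W-V$ on $a$ and $a'$, and $v=W$ elsewhere, with

$$V=U-\delta,\qquad\delta=U^{3/7},\qquad n=4U+O(1)\ \text{odd}.\tag{11}$$

This is allowed when $2W\ge V$. The length is $\ell=M(n+4)$. We let $M\to\infty$ first, so that the ends of the chain can be ignored.

Write $H=WN+H_0+T$ with $H_0=UD-VN_a$. Here $T$ is the hopping, $D$ is the number of doublons, and $N_a$ is the number of electrons on the sites $a,a'$. A product of at most six hops that changes $D$ or $N_a$ changes $H_0$ by at least $\delta$, and by at least $U$ if it avoids $a,a'$. The usual canonical transformation [14], carried to fifth order, gives

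$$e^{\cal S}(H_0+T)e^{-{\cal S}}=H_0+H_1+\dots+H_5+{\cal R}.\tag{12}$$

Each $H_k$ is a sum of local SU(2)-invariant terms that conserve $D$ and $N_a$ and contain $k$ connected hops. Terms touching $a$ or $a'$ are $O(\delta^{1-k})$. The others are those of the clean chain and are $O(U^{1-k})$. The Taylor remainder consists of unitarily rotated local terms with six or more hops. Hence

$$\|{\cal R}\|\le CM(nU^{-5}+\delta^{-5})\le CMU^{-15/7}.$$

When all sites are singly occupied, each bond must be traversed an even number of times. Then $H_1,H_3,H_5$ vanish, and $H_2+H_4$ is a spin Hamiltonian $K$ whose terms act on at most three consecutive sites. Inside a box it is [15]

$$K_n=Jh_n+U^{-3}K_n',\qquad K_n'=-16h_n+4\sum_j\bigl({\bf S}_j\cdot{\bf S}_{j+2}-\tfrac14\bigr),\tag{13}$$

with $J=4/U$. By (9) and (10), there is a constant $\kappa$ such that $\langle K_n'\rangle=\kappa n+o(n)$ whenever $\langle h_n\rangle=e_n+o(n)$. This applies to the ground states of both $h_n$ and $K_n$. Since $n=O(U)$,

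$$\min K_n=Je_n+\kappa nU^{-3}+o(U^{-2}).\tag{14}$$

The bonds $ba$ and $a'b'$ have the exchange $J_s=2/\delta+2/(U+V)\gg J$ and bind two singlets. All other terms touching a wall are $O(J)$, because $\delta^{-3}\ll J$. Apart from terms of size $O(U^{-3})$, they either act within the wall or couple one strong bond to the end spin of the adjacent box. We eliminate them by a second transformation $e^{{\cal S}'}$, localized at the walls and carried to second order in $J/J_s$. Its remainder is $O(J^3/J_s^2)=O(U^{-15/7})$ per wall, and the rest conserves the number of triplets on the strong bonds.

In the sector without triplets, the first- and second-order wall terms are constants. Indeed, the coupling to an end spin excites a single triplet, which only the same coupling can remove. A term within the wall cannot excite a single triplet, by SU(2) invariance, and an invariant operator on one end spin is a multiple of the identity. The boxes therefore decouple, and each wall contributes a constant $w$ that does not depend on their states.

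At half filling, a sector with $D$ doublons has $D$ holes, and $H_0\ge-2MV+\delta D$ there. Each local term of $H_1+\dots+H_5$ preserves the subspace in which its support is singly occupied. The parts outside these subspaces sum to at least $-CD$. The remaining parts form $K$ with $O(D)$ terms omitted, and so are at least $\min K-CD$. As $\delta\gg1$, the minimum has $D=0$. In the same way, each triplet costs $J_s-O(J)>0$. With $e_*=W(n+4)-2V+w$, we conclude that

$$E_v(\ell)/M\ge e_*+Je_n+\kappa nU^{-3}-o(U^{-2}).\tag{15}$$

For $N=\ell-M$ we use a product state with one hole in each box and singlets on the strong bonds, rotated back by $e^{-{\cal S}}e^{-{\cal S}'}$. The holes are kept a fixed distance $d$ from the walls, larger than the combined ranges of ${\cal S}'$ and $H_k$. Each wall then contributes $w$ as before, and it remains to treat one hole in a clean box.

Let $T_m$ be the part of $T$ that changes $D$ by $m$. At $D=0$ one has [14]

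$$H_1=T_0,\qquad H_2=-B/U,\qquad H_3=U^{-2}\bigl[F-\tfrac12(BT_0+T_0B)\bigr],$$

where $B=T_{-1}T_1$ and $F=T_{-1}T_0T_1$. With the fermion operators ordered by site, a hole passes a spin with amplitude $-1$ and a doublon passes a spin with amplitude $+1$. The operator $T_1$ converts a singlet on adjacent sites into $-\sqrt2(|20\rangle+|02\rangle)$.

Let $I_x$ insert a hole after spin $x$ in a chain of $n-1$ spins, to which $P_j$ now refers, and write $O_{y,x}=I_y^\dagger OI_x$. Up to adjoints, the nonzero elements are

$$(T_0)_{x+1,x}=-1,\qquad B_{x,x}=4\sum_{j\ne x}P_j,\qquad B_{x+1,x-1}=2P_x,$$

$$F_{x+1,x}=-4\sum_{j\ne x,x+1}P_j,\qquad F_{x+3,x}=-2P_{x+1}-2P_{x+2}-4P_{x+1}P_{x+2}.\tag{16}$$

The first two terms of $F_{x+3,x}$ pass through the configuration $|020\rangle$. In the third, the doublon hops from one hole to the other. This shifts a singlet by one bond, an operation equal to $-2P_{x+1}P_{x+2}$. It follows that

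$$U^2(H_3)_{x+1,x}=3(P_x+P_{x+1}),\qquad U^2(H_3)_{x+3,x}=-P_{x+1}-P_{x+2}-4P_{x+1}P_{x+2}.\tag{17}$$

Let $\varphi$ be the real ground state of $h_{n-1}$. Let $f_x$ be the normalized half sine wave on $d\le x\le n-1-d$, and zero elsewhere. Our state in the box is

$$\Psi=\sum_xI_x\chi_x,\qquad\chi_x=f_x(1+\theta P_x)\varphi,\qquad\theta=O(1/U),\tag{18}$$

so that $\|\Psi\|^2=1+O(1/U)$. From (16),

$$\langle\Psi|H_1|\Psi\rangle=-2\|\Psi\|^2+\sum_x\|\chi_{x+1}-\chi_x\|^2,$$

$$\langle\Psi|H_2|\Psi\rangle=J\sum_x\bigl[\langle\chi_x|h_{n-1}+P_x|\chi_x\rangle-\langle\chi_{x+1}|P_x|\chi_{x-1}\rangle\bigr].$$

Define $p_x=\langle\varphi|P_x|\varphi\rangle$, $q_x=\langle\varphi|P_xP_{x+1}|\varphi\rangle$ and $A=\sum_xf_x^2(p_x-q_x)$. Four estimates control the errors.

- Shifting an index of $f$ by $O(1)$ changes a sum such as $A$ by $O(1/n)$.
- The cross term $2\theta\sum_xf_x(f_{x+1}-f_x)(p_{x+1}-p_x)$ in $H_1$ is $O(\theta/n^2)$, by summation by parts.
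- The term $J\sum_xp_x(f_x^2-f_{x-1}f_{x+1})$ in $H_2$ is $O(J/n^2)$.
- $\langle\chi_x|h_{n-1}-e_{n-1}|\chi_x\rangle=O(\theta^2f_x^2)$, because $\varphi$ is an eigenstate and $[h_{n-1},P_x]$ is bounded.

Using (17) as well, we find

$$\begin{aligned}
\langle\Psi|H_1|\Psi\rangle&=-2\|\Psi\|^2+\pi^2/n^2+2\theta^2A+O(U^{-3}),\\
\langle\Psi|H_2|\Psi\rangle&=Je_{n-1}\|\Psi\|^2+8\theta A/U+O(U^{-3}),\\
\langle\Psi|H_3|\Psi\rangle&=8A/U^2+O(U^{-3}),\\
\langle\Psi|H_4+H_5|\Psi\rangle&=\kappa nU^{-3}+o(U^{-2}).
\end{aligned}\tag{19}$$

In the last line, $H_4$ agrees with $U^{-3}K'_{n-1}$ except for $O(1)$ terms near the hole. The factor $1+\theta P_x$ and the operator $H_5$ each contribute $O(nU^{-4})$.

The terms containing $A$ add up to $2A(\theta+2/U)^2$, which vanishes for $\theta=-2/U$. This cancellation agrees with the absence of a $U^{-2}$ term in (2). We thus have

$$E_v(\ell-M)/M\le e_*-W-2+\frac{\pi^2}{n^2}+Je_{n-1}+\kappa nU^{-3}+o(U^{-2}).\tag{20}$$

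For odd $n$, Eq. (9) gives $e_n-e_{n-1}=-\ln2+\pi^2/(8n)+o(1/n)$. Inserting (15) and (20) into (8), we see that every $\mu$ in the plateau satisfies

$$\mu\ge W+2-\frac{4\ln2}{U}+\frac{\pi^2}{2Un}-\frac{\pi^2}{n^2}-o(U^{-2}).\tag{21}$$

The two $n$-dependent terms are the spinon energy and the confinement energy. Their sum is largest at $n=4U$, where it equals $\pi^2/(16U^2)$. The particle-hole transformation maps $(v,\mu)$ to $(-v,U-\mu)$, so the same bound holds for $U-\mu$. Adding the two bounds and using (2) yields (4).

This result modifies the roles assigned to the two kinds of scattering in Ref. [1]. The flat part of our potential acts as forward scattering and gives the term $2W$ in (4). The walls scatter backward. Through the spin sector they reduce the gap further, so backward scattering takes part in destroying the Mott state. Moreover, the boxes have the finite length $4U/t$, and they are doped before the infinitely long uniform regions of the usual argument.

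It is instructive to compare this with spinless fermions. Their Mott state breaks translation symmetry, and arbitrarily weak disorder fills it with charged domain walls [16]. In the electron system the trapped defect is a neutral spinon, which lowers the cost of doping without itself doping the chain. This is why the plateau survives as far as (3) requires.

Finally, we comment on weak disorder, for which we have only a scaling argument. A bond alternation of relative size $y$ opens a spin gap of order $y^{2/3}$, up to logarithms [17]. It can therefore trap a spinon in a box of length $y^{-2/3}$, where confining the hole costs only $y^{4/3}$. A site potential generates $y\propto W^2$. This suggests that $\Delta_0-2W-\Delta(W)$ is positive and of order $W^{4/3}$ at every $U>0$. We have not proved this. Nor have we closed the interval of order $t^2/U$ between the two bounds in (5), although we expect the upper one to be sharp.

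In conclusion, the Mott gap of the strongly coupled Hubbard chain closes at $W_c=U/2-2t+O(t^2/U)$. This critical disorder is strictly smaller than half the Lieb-Wu gap, because a doped carrier can annihilate a spinon trapped by the disorder.

---

[1] S. Fujimoto and N. Kawakami, Phys. Rev. B **54**, R11018 (1996).

[2] M. Mori and H. Fukuyama, J. Phys. Soc. Jpn. **65**, 3604 (1996); E. Orignac, T. Giamarchi and P. Le Doussal, Phys. Rev. Lett. **83**, 2378 (1999).

[3] A. W. Sandvik, D. J. Scalapino and P. Henelius, Phys. Rev. B **50**, 10474 (1994); R. V. Pai, A. Punnoose and R. A. Römer, cond-mat/9704027; Y. Otsuka, Y. Morita and Y. Hatsugai, cond-mat/9807204.

[4] M. P. A. Fisher, P. B. Weichman, G. Grinstein and D. S. Fisher, Phys. Rev. B **40**, 546 (1989).

[5] L. Pollet, N. V. Prokof'ev, B. V. Svistunov and M. Troyer, Phys. Rev. Lett. **103**, 140402 (2009); V. Gurarie *et al.*, Phys. Rev. B **80**, 214519 (2009).

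[6] T. Grover, arXiv:2612.19847, Eqs. (5)–(8).

[7] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[8] E. H. Lieb and F. Y. Wu, Phys. Rev. Lett. **20**, 1445 (1968).

[9] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990).

[10] T. Kleimann, M. Sassetti, B. Kramer and A. Yacoby, Phys. Rev. B **62**, 8144 (2000).

[11] F. C. Alcaraz *et al.*, J. Phys. A **20**, 6397 (1987); S. Eggert and I. Affleck, Phys. Rev. B **46**, 10866 (1992); I. Affleck and S. Qin, cond-mat/9907284.

[12] M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).

[13] H. Duminil-Copin, J.-H. Li and I. Manolescu, Electron. J. Probab. **23**, no. 96 (2018); arXiv:1711.02338.

[14] A. H. MacDonald, S. M. Girvin and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988); S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

[15] M. Takahashi, J. Phys. C **10**, 1289 (1977).

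[16] R. Shankar, Int. J. Mod. Phys. B **4**, 2371 (1990).

[17] M. C. Cross and D. S. Fisher, Phys. Rev. B **19**, 402 (1979).
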